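\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Conf}{\mathcal{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[T-homogeneous braid closures are real algebraic]{A short proof that closures of T-homogeneous braids are real algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real algebraic link is the link of an isolated critical point of a polynomial map $\R^4\to\R^2$. Bode showed that inserting inner loops into a P-fibered braid with an odd, pure Rampichini diagram gives a braid with real algebraic closure, and he deduced the same conclusion for T-homogeneous braids. We give a short proof of both results. It yields semiholomorphic polynomials of the same degrees and does not need purity. Each inner loop is produced by an explicit unfolding of a cusp, which satisfies an inequality that survives polynomial approximation.
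\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The links of complex plane curve singularities are classified, but their real counterparts are not. A polynomial map $f:\R^4\to\R^2$ with $f(0)=0$ has an \emph{isolated singularity} if $Df(0)=0$ and $Df$ has rank two on a punctured neighbourhood of the origin. Its zero set then cuts all small spheres $S^3_\rho$ in the same link type, and the links obtained in this way are called \emph{real algebraic}. They are fibered by a theorem of Milnor \cite{milnor}. Benedetti and Shiota conjectured that every fibered link occurs \cite{benedetti}.

Early examples are due to Looijenga \cite{looijenga} and Perron \cite{perron}. Bode \cite{bode:thomo} obtained a large family from P-fibered braids, using \emph{semiholomorphic} polynomials, that is, maps $\C^2\to\C$ given by polynomials in $u$, $v$ and $\overline v$. We give a new proof of his main theorem. The terms in it are defined in Section~\ref{sec:back}. Throughout, $n\geq2$.

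\begin{theorem}\label{thm:main}
Suppose that $B_2$ arises by inserting inner loops into a P-fibered braid $B_1$ on $n$ strands that has an odd Rampichini diagram. Then the closure of $B_2$ is the link of an isolated singularity of a semiholomorphic polynomial that is monic of degree $n$ in $u$. In particular, it is real algebraic.
\end{theorem}

This is \cite[Theorem 1.1]{bode:thomo} without the hypothesis that the diagram is pure. We also derive the two applications given there. The first concerns Rudolph's T-homogeneous braids \cite{rudolph}.

\begin{theorem}\label{thm:Thomo}
The closure of a T-homogeneous braid on $n$ strands is the link of an isolated singularity of a semiholomorphic polynomial of degree $2n-1$ in $u$.
\end{theorem}

For the second, let $\delta=\sigma_{n-1}\cdots\sigma_1$ be the dual Garside element.

\begin{corollary}\label{cor}
Let $B$ be a homogeneous braid, or let $B=\delta P$ for a positive word $P$ in the Birman--Ko--Lee generators. Then the closure of $B$ is the link of an isolated singularity of a semiholomorphic polynomial.
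\end{corollary}

The geometric idea of our proof is Bode's \cite{bode:AK,bode:thomo}. One lets critical values of an odd loop of polynomials touch $0$ at pairs of antipodal times, and then resolves the two resulting singular crossings in opposite ways. The weighted rescaling in Section~\ref{sec:sing} is also his \cite{bode:real}. The use of odd symmetry, and the doubling in Section~\ref{sec:homo}, go back to Looijenga \cite{looijenga}.

In \cite[Sections 4--6]{bode:thomo} the idea is carried out inside the class of finite Fourier series. The critical values are moved to $0$ one after another, in an induction that maintains six conditions. A second interpolation problem provides the resolving term, and its effect on the Jacobian is found from power series. Bode and Hirasawa \cite{bodehirasawa} adapt this construction to control the critical points as well. Suciu \cite{suciu} has an independent, explicit construction for a family of braids on three strands.

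We reverse the order of the steps. We first prescribe all critical values as \emph{smooth} functions of two variables, using the single formula \eqref{eq:phi}. A short computation then gives a {\L}ojasiewicz-type inequality for their Jacobians. Such inequalities are stable under small perturbations that fix a finite jet, as is familiar from the theory of sufficiency of jets \cite{kuo}. One polynomial approximation at the end is therefore enough, and there is no induction. No result of \cite{bode:thomo} is used.

Section~\ref{sec:back} contains the definitions. We build the smooth family in Section~\ref{sec:odd}, approximate it in Section~\ref{sec:trig} and turn it into a singularity in Section~\ref{sec:sing}. Section~\ref{sec:proof} identifies the link, and Section~\ref{sec:homo} treats the applications.

\section{Background}\label{sec:back}

\subsection{Braids and critical values}
Let $\Pol_n\subset\C^{n-1}$ be the open set of polynomials
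\[
p(z)=z^n+a_2z^{n-2}+\dots+a_n
\]
with $n-1$ distinct critical values. Let $\Conf_{n-1}$ be the space of subsets of $\C$ with $n-1$ elements, and let $\theta:\Pol_n\to\Conf_{n-1}$ send $p$ to its set of critical values. The roots of $p$ are distinct exactly when $0\notin\theta(p)$. Hence the roots of a loop in $\Pol_n$ whose critical values avoid $0$ form a braid on $n$ strands.

The following fact, due to Lyashko and Looijenga, is classical \cite{looijenga2}.

\begin{lemma}\label{lem:cover}
The map $\theta$ is a locally biholomorphic covering map.
\end{lemma}

\begin{proof}
The critical points $\xi_j$ of $p\in\Pol_n$ are simple, so locally they are holomorphic in the coefficients. The derivative of $p(\xi_j)$ with respect to $a_m$ is $\xi_j^{\,n-m}$, and these numbers form an invertible Vandermonde matrix. So $\theta$ is locally biholomorphic.

The largest modulus of a critical value is a continuous function on $\C^{n-1}$. It is multiplied by $x^n$ under $a_m\mapsto x^ma_m$ for $x>0$. It vanishes only at $z^n$, because a polynomial whose critical points are all roots has just one distinct root. Thus a bound on the critical values gives a bound on the coefficients. So $\theta$ is proper, and hence a covering.
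\end{proof}

Put $S^1=\R/2\pi\mathbb Z$. For odd $n$ let $p^*(z)=-p(-z)$, so that $\theta(p^*)=-\theta(p)$. A loop $g:S^1\to\Pol_n$ is \emph{odd} if $g_{t+\pi}=g_t^*$. More generally, maps $G$ and $W$ from $[-r_0,r_0]\times S^1$ to $\Pol_n$ and $\Conf_{n-1}$, respectively, are \emph{odd} if
\[
G_{-r,t+\pi}=G_{r,t}^*,\qquad W(-r,t+\pi)=-W(r,t).
\]
We regard loops as maps that do not depend on $r$. If $G$ is odd, then a homotopy of $\theta\circ G$ through odd maps lifts to a homotopy of $G$ through odd maps. This follows from the uniqueness of lifts.

\subsection{Rampichini diagrams}
A smooth loop $g_t$ in $\Pol_n$, and its braid, are \emph{P-fibered} if every local branch $\lambda(t)$ of its critical values satisfies $\lambda\neq0$ and $(\arg\lambda)'\neq0$. The \emph{Rampichini diagram} of the loop is a labelled picture of the curves $(\arg\lambda(t),t)$; see \cite{bode:braided,bode:thomo}. The diagram is \emph{odd} if it belongs to an odd loop. It is \emph{pure} if each critical value returns to its own initial position.

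We make no use of the diagram itself. The hypothesis of Theorem~\ref{thm:main} simply supplies an odd P-fibered loop. In \cite{bode:thomo} the polynomials may have a term in $z^{n-1}$. Removing it by a translation of $z$ preserves the critical values, the closed braid and oddness.

\subsection{Inner loops}
For $V\in\Conf_{n-1}$ with $0\notin V$ and $\lambda\in V$, put
\[
U(V,\lambda)=\C\setminus\bigcup_{\lambda'\in V\setminus\{\lambda\}}[1,\infty)\cdot\lambda'.
\]
This set is open and star-shaped about $0$. Call $\lambda$ \emph{free} if it lies in $U(V,\lambda)$, that is, if the segment $[0,\lambda]$ contains no other point of $V$.

An \emph{inner loop} of a free point $\lambda$, with sign $\varepsilon=\pm1$, keeps the other points of $V$ fixed and moves $\lambda$ along a loop in $U(V,\lambda)\setminus\{0\}$ with winding number $\varepsilon$ about $0$. The sign determines this loop up to homotopy. Since $U(V,\lambda)$ is contractible, the lifts of an inner loop to $\Pol_n$ are closed.

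\begin{definition}\label{def:insert}
Let $g_t$ be a P-fibered loop with braid $B_1$. For $j=1,\dots,M$ choose a time $t_j$ and a branch $\lambda_j(t)$ of the critical values that is free at $t_j$. Put $\omega_j=(\arg\lambda_j)'(t_j)$. Interrupt the loop $\theta(g_t)$ at each $t_j$ by an inner loop of $\lambda_j(t_j)$ with sign $\sign\omega_j$, and lift the result to $\Pol_n$, starting at $g_0$. The braid $B_2$ of this lift arises from $B_1$ by \emph{inserting inner loops}.
\end{definition}

In \cite{bode:thomo} the critical values at time $t_j$ are required to have distinct arguments, which implies that they are free. The insertion there is an operation on the Rampichini diagram, so it may be performed on any loop with that diagram. We perform it on the odd one.

\section{Odd families}\label{sec:odd}

For a smooth complex function $w(r,t)$ and $\eta\in[0,1]$, let
\[
J_\eta(w)=\im\Bigl(\overline{(w+\eta r\,\partial_rw)}\;\partial_tw\Bigr).
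\]
For $r>0$ and $N\geq1$, the real Jacobian determinant of $(r,t)\mapsto r^Nw(r,t)$ is
\begin{equation}\label{eq:jac}
Nr^{2N-1}J_{1/N}(w).
\end{equation}

\begin{definition}\label{def:adm}
Let $0<r_0\leq1$ and $Y=[-r_0,r_0]\times S^1$. A smooth odd map $G:Y\to\Pol_n$ is an \emph{admissible family} if there are $c>0$ and a finite set $Z\subset\{0\}\times S^1$, invariant under $t\mapsto t+\pi$, such that every local branch $w$ of the critical values satisfies
\begin{equation}\label{eq:loj}
|J_\eta(w)|\geq c\,D^4\qquad\text{for all }\eta\in[0,1].
\end{equation}
Here $D$ is the distance to $Z$, with $D=1$ if $Z$ is empty.
\end{definition}

Since $D\geq|r|$, the case $\eta=0$ gives
\begin{equation}\label{eq:lower}
|w|\,|\partial_tw|\geq c\,r^4 .
\end{equation}
So for each $r\in(0,r_0]$ the roots of $t\mapsto G_{r,t}$ form a closed braid, whose isotopy class does not depend on $r$. We call it the \emph{braid of $G$}.

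The next lemma is the main computation of the paper.

\begin{lemma}\label{lem:cusp}
Let $\lambda(s)$ be smooth and non-zero near $s=0$, with $\omega=(\arg\lambda)'(0)\neq0$. Put
\[
w(r,s)=\lambda(s)\,(s^2-r-2\rmi\omega rs),
\]
and form $J_\eta$ with $s$ in place of $t$. Then there is $c>0$ such that $|J_\eta(w)|\geq c\,(r^2+s^2)^2$ near $(0,0)$, uniformly in $\eta\in[0,1]$.
\end{lemma}

\begin{proof}
Write $w=\lambda\phi$, $\kappa=1+\eta$, $\mu=s^4+r^2$ and
\[
\psi=\phi+\eta r\,\partial_r\phi=s^2-\kappa r-2\rmi\kappa\omega rs.
\]
Then $J_\eta(w)/|\lambda|^2=\im(\overline\psi\,\partial_s\phi)+\im(\overline\psi\phi\,\lambda'/\lambda)$. We have
\begin{align*}
\im(\overline\psi\,\partial_s\phi)&=\omega\bigl((4\kappa-2)rs^2+2\kappa r^2\bigr),\\
\overline\psi\phi&=(s^2-\kappa r)(s^2-r)+O(|s|\mu),
\end{align*}
and $\im(\lambda'/\lambda)=\omega+O(|s|)$. Therefore
\[
J_\eta(w)/|\lambda|^2=\omega\bigl(s^4+3\eta rs^2+3(1+\eta)r^2\bigr)+O(|s|\mu).
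\]
Since $3\eta|r|s^2\leq\frac12s^4+\frac92\eta^2r^2$, the bracket is at least $\frac12s^4+\frac32r^2\geq\frac12\mu$. It thus dominates the error term for small $s$. Finally, $\mu\geq\frac12(r^2+s^2)^2$ for $|r|\leq1$.
\end{proof}

\begin{remark}
To leading order, $w/\lambda(0)$ is the unfolding $(s^2-r)+\rmi\omega(s^3-3rs)$ of an ordinary cusp. For $r>0$ this curve has a small loop around the origin, and for $r<0$ it has none. Oddness identifies $(-r,t)$ with $(r,t+\pi)$, which is why a loop can appear at time $t_j$ without one appearing at time $t_j+\pi$.
\end{remark}

\begin{lemma}\label{lem:family}
If the loop $g_t$ in Definition~\ref{def:insert} is odd, then there is an admissible family whose braid is $B_2$.
\end{lemma}

\begin{proof}
Freeness is an open condition, and moving an insertion time slightly changes the resulting loop only by a homotopy. So we may assume that the $2M$ times $t_j$ and $t_j+\pi$ are distinct and non-zero in $S^1$. Choose $s_0\in(0,1)$ and a convex open neighbourhood $\Omega\subset\C$ of $[0,1]$, both so small that the following hold. The intervals $I_j=[t_j-s_0,t_j+s_0]$ and $I_j+\pi$ are pairwise disjoint and miss $0$, and
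\begin{equation}\label{eq:room}
\Omega\cdot\lambda_j(t)\subset U\bigl(\theta(g_t),\lambda_j(t)\bigr)\qquad\text{for }t\in I_j.
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $(-s_0,s_0)$. Define
\begin{equation}\label{eq:phi}
\phi_j(r,s)=1-\chi(s)+\chi(s)\,(s^2-r-2\rmi\omega_jrs).
\end{equation}
The function $\phi_j(0,s)$ takes values in $[0,1]$ and vanishes only at $s=0$. Choose $r_0$ so small that $\phi_j$ takes values in $\Omega$ for $|r|\leq r_0$.

\emph{The family.} Let $W(r,t)$ be the set $\theta(g_t)$ with the following changes. For $t\in I_j$, multiply its element $\lambda_j(t)$ by $\phi_j(r,t-t_j)$. For $t\in I_j+\pi$, multiply its element $-\lambda_j(t-\pi)$ by $\phi_j(-r,t-\pi-t_j)$. By \eqref{eq:room} the elements stay distinct, so $W:Y\to\Conf_{n-1}$ is a smooth odd map.

The same is true if $\phi_j$ is replaced by $1-\tau+\tau\phi_j$ for $\tau\in[0,1]$. This gives a homotopy through odd maps from $\theta(g_t)$ to $W$. Lifting it by Lemma~\ref{lem:cover}, we obtain a smooth odd map $G$ with $\theta\circ G=W$ and $G_{r,0}=g_0$.

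\emph{The inequality.} Let $Z$ consist of the points $(0,t_j)$ and $(0,t_j+\pi)$. Along $r=0$, each branch $w$ of $W$ has the form $h(t)\lambda(t)$, where $h\geq0$ and $\lambda$ is a critical value of $g_t$. So there
\[
J_\eta(w)=h^2|\lambda|^2(\arg\lambda)'.
\]
This is non-zero, except for the modified branch at a point of $Z$. For that branch, \eqref{eq:loj} holds near $(0,t_j)$ by Lemma~\ref{lem:cusp}, and near $(0,t_j+\pi)$ by oddness. By compactness, \eqref{eq:loj} holds for all branches on all of $Y$ once $r_0$ is decreased.

\emph{The braid.} Fix $r\in(0,r_0]$ and consider $\phi_j(\pm r,s)$, $|s|\leq s_0$, as loops based at $1$. The loop $\phi_j(-r,\cdot)$ has positive real part, so its winding number about $0$ is zero. The loop $\phi_j(r,\cdot)$ has imaginary part $-2\omega_jrs\chi(s)$. It therefore meets $(-\infty,0]$ only at $s=0$, where it crosses transversally at $-r$, and its winding number is $\sign\omega_j$.

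In $I_j\times(\Omega\setminus\{0\})$, the path $t\mapsto(t,\phi_j(r,t-t_j))$ is homotopic, with fixed endpoints, to the path $t\mapsto(t,1)$ interrupted at $t_j$ by a loop with winding number $\sign\omega_j$. By \eqref{eq:room}, the change on $I_j$ thus amounts to inserting the prescribed inner loop. In the same way the change on $I_j+\pi$ can be undone by a homotopy. These homotopies keep all critical values non-zero, so they lift to braid isotopies. Hence the braid of $G$ is $B_2$.
\end{proof}

\section{Polynomial approximation}\label{sec:trig}

\begin{lemma}\label{lem:approx}
For every admissible family $G$ there is an admissible family $H$ with the same braid whose coefficients are polynomials in $r$, $\rme^{\rmi t}$ and $\rme^{-\rmi t}$.
\end{lemma}

\begin{proof}
We begin with the standard argument for simultaneous approximation and interpolation \cite{deutsch}. Identify a family with its coefficient vector in $E=C^5(Y,\C^{n-1})$. By the Weierstrass theorem, the subspace $Q$ of polynomials in $r$ and $\rme^{\pm\rmi t}$ is dense in $E$. Let $\ell$ be the continuous linear map on $E$ that records the derivatives of order at most $4$ at the points of $Z$. Its image is finite-dimensional, so $\ell(Q)=\ell(E)$, and $\ell$ has a linear right inverse $R:\ell(E)\to Q$.

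If $F\in Q$ tends to $G$, then so does $H=F+R\,\ell(G-F)\in Q$, and $\ell H=\ell G$. Since $G$ is odd and $Z$ is invariant, these properties persist when $H_{r,t}$ is replaced by $\frac12(H_{r,t}+H^*_{-r,t+\pi})$. So for each $\nu>0$ there is an odd $H\in Q$ with $\ell H=\ell G$ and $\|H-G\|_{C^5}<\nu$.

Put $G^\tau=G+\tau(H-G)$ for $\tau\in[0,1]$. By Taylor's theorem,
\[
|G^\tau-G|+|d(G^\tau-G)|\leq C\nu D^4\qquad\text{on }Y,
\]
with $C$ independent of $\nu$ and $\tau$. For small $\nu$, all values of $G^\tau$ lie in a fixed compact subset of $\Pol_n$. There the critical values are locally holomorphic functions of the coefficients. Hence $J_\eta$ of a critical value is locally a smooth function of $\eta$, $r$, the coefficients and their first derivatives. It follows that corresponding branches $w^\tau$ of $G^\tau$ and $w$ of $G$ satisfy
\[
|J_\eta(w^\tau)-J_\eta(w)|\leq C'\nu D^4,
\]
with $C'$ independent of $\nu$, $\tau$ and $\eta$. If $C'\nu\leq c/2$, then every $G^\tau$ is admissible with constant $c/2$. In particular, the roots of $G^\tau_{r_0,t}$ give an isotopy from the braid of $G$ to the braid of $H=G^1$.
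\end{proof}

\section{Isolated singularities}\label{sec:sing}

Let $H_{r,t}(z)=z^n+\sum_{m=2}^na_m(r,t)z^{n-m}$ be as in Lemma~\ref{lem:approx}. For an odd positive integer $k$ and $v=r\rme^{\rmi t}$ with $r>0$, define
\begin{equation}\label{eq:f}
f(u,v)=r^{kn}H_{r,t}(u/r^k)=u^n+\sum_{m=2}^nr^{km}a_m(r,t)\,u^{n-m}.
\end{equation}

\begin{lemma}\label{lem:isolated}
For large odd $k$, the function $f$ is a semiholomorphic polynomial with an isolated singularity at the origin.
\end{lemma}

\begin{proof}
Oddness of $H$ means that $a_m(-r,t+\pi)=(-1)^ma_m(r,t)$. So $a_m$ only contains monomials $r^b\rme^{\rmi qt}$ with $b+q\equiv m\pmod 2$. In $f$ such a monomial becomes $r^d\rme^{\rmi qt}$ with $d=b+km\equiv q\pmod2$. For large $k$ we have $d\geq|q|$, and then
\[
r^d\rme^{\rmi qt}=v^{(d+q)/2}\,\overline v^{\,(d-q)/2}.
\]
Thus $f$ is a polynomial in $u$, $v$ and $\overline v$. All its terms have degree at least $2$, so $f(0)=0$ and $Df(0)=0$. Since $f(u,0)=u^n$, the origin is the only critical point with $v=0$.

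On $0<|v|<r_0$ we use the coordinates $z=u/r^k$, $r$ and $t$, in which $f=r^{kn}H_{r,t}(z)$. Where $\partial_zH\neq0$, the derivative with respect to $z$ already has real rank two. Where $\partial_zH=0$, the point $z$ belongs to a branch $w$ of the critical values, and the chain rule gives $H=w$, $\partial_rH=\partial_rw$ and $\partial_tH=\partial_tw$ at that point. By \eqref{eq:jac}, the minor of $Df$ in the variables $r$ and $t$ is $kn\,r^{2kn-1}J_{1/(kn)}(w)$. This is non-zero by \eqref{eq:loj}.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

On a small cylinder $|v|=\rho$, the zeros of $f$ form the braid of $H$. It remains to pass from the cylinder to the sphere.

\begin{lemma}\label{lem:link}
For large odd $k$, the link of the singularity of $f$ is the closure of the braid of $H$.
\end{lemma}

\begin{proof}
For $0<r\leq r_0$, the roots $z_i$ and the critical values $w_j$ of $H_{r,t}$ satisfy
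\[
\prod_{i=1}^n|\partial_zH(z_i)|=n^n\prod_{j=1}^{n-1}|w_j|,
\]
because both sides are the modulus of the resultant of $H$ and $\partial_zH$. The factors on the left are bounded above. By \eqref{eq:lower}, each $|w_j|$ is at least a positive constant times $r^4$. Hence $1/|\partial_zH(z_i)|=O(r^{-4(n-1)})$, and so $\partial_rz_i=-\partial_rH/\partial_zH=O(r^{-4(n-1)})$. These bounds do not involve $k$.

Take $k>4(n-1)$. For each $t$, the zeros of $f$ with $\arg v=t$ and $0<|v|\leq r_0$ form $n$ disjoint arcs $u=r^kz_i(r,t)$. For small $r$, uniformly in $t$, these arcs satisfy $|u|<r$ and $|\partial_ru|<1$. Thus $\tau|u|^2+r^2$ has positive derivative along them for every $\tau\in[0,1]$. For small $\rho$, each arc therefore meets the hypersurface
\[
\Sigma_\tau=\{\tau|u|^2+|v|^2=\rho^2,\ |u|<\rho\}
\]
exactly once, and transversally.

The map $(u,v)\mapsto(u,\arg v)$ identifies each $\Sigma_\tau$ with the solid torus $\{|u|<\rho\}\times S^1$. The sets $f^{-1}(0)\cap\Sigma_\tau$ thus form an isotopy of closed braids. For $\tau=0$ we have the braid of $H$, scaled by $\rho^k$. For $\tau=1$ we have the whole link $f^{-1}(0)\cap S^3_\rho$, lying in the complement $\Sigma_1$ of the braid axis $\{v=0\}$.
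\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:family} and~\ref{lem:approx}, there is an admissible family $H$ with polynomial coefficients whose braid is $B_2$. For large odd $k$, Lemmas~\ref{lem:isolated} and~\ref{lem:link} show that \eqref{eq:f} is a semiholomorphic polynomial with an isolated singularity whose link is the closure of $B_2$. It is monic of degree $n$ in $u$.
\end{proof}

\section{T-homogeneous braids}\label{sec:homo}

Let $T\subset\C$ be an embedded tree with $n$ vertices. Write $\sigma_e$ for the positive half-twist along an edge $e$, and choose a sign $\varepsilon_e$ for each edge. A braid is \emph{T-homogeneous} if, for some such tree and signs, it is a product of the elements $\sigma_e^{\varepsilon_e}$ in which every edge occurs. The closure depends on the embedding of $T$ only through the cyclic orders of the edges at the vertices.

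Fix a vertex $o$ of $T$. Let $\widehat T$ be the abstract tree obtained by gluing $T$ to a second copy $T^*$ at $o$, and let $*$ denote the involution that exchanges the two copies. The relation between trees and inner loops in the next lemma is well known; see \cite[Section 2]{bodehirasawa}. We prove the symmetric version that we need.

\begin{lemma}\label{lem:tree}
There are a polynomial $p=p^*\in\Pol_{2n-1}$ and an embedding of $\widehat T$ in $\C$ with the following properties.
\begin{enumerate}
\item The vertices are the roots of $p$, and $T$ has its given cyclic orders.
\item The critical values $\lambda_e$ of $p$ are indexed by the edges of $\widehat T$. They are non-zero, have distinct arguments and satisfy $\lambda_{e^*}=-\lambda_e$.
\item The inner loop of $\lambda_e$ with sign $\varepsilon$ lifts at $p$ to the braid $\sigma_e^\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
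For the edges $e$ of $T$, choose distinct points $\lambda_e$ on the open upper unit semicircle that induce the given cyclic order at every vertex. To do so, build $T$ one leaf at a time. If the new edge $e$ follows $e'$ at their common vertex, place $\lambda_e$ just after $\lambda_{e'}$. Put $\lambda_{e^*}=-\lambda_e$.

Take a copy $\C_x$ of the plane for each vertex $x$ of $\widehat T$. For each edge $e=xy$, slit $\C_x$ and $\C_y$ along $[1,\infty)\cdot\lambda_e$ and glue them crosswise. The result is a connected branched cover $p:X\to\C$ with $2n-1$ sheets and $2n-2$ simple branch points. Its Euler characteristic is $1$, so $X$ is a once-punctured sphere and $p$ is a polynomial.

Choose the coordinate $z$ on $X\cong\C$ so that $p$ is monic and $z=0$ at the origin of $\C_o$. Multiplication by $-1$, viewed as a map $\C_x\to\C_{x^*}$, defines a non-trivial holomorphic involution of $X$ that fixes $z=0$. This involution must be $z\mapsto-z$, so $p=p^*$. For $e=xy$, the copies of $[0,\lambda_e]$ in $\C_x$ and $\C_y$ form an arc between two roots. These arcs embed $\widehat T$, and (1) and (2) hold.

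For (3), let $\Delta$ be a thin disk around $[0,\lambda_e]$. For $\lambda\in\Delta$, let $p_\lambda$ be obtained from $p$ by moving the critical value $\lambda_e$ to $\lambda$ within $\Delta$. One component of $p_\lambda^{-1}(\Delta)$ is a disk on which $p_\lambda=\zeta^2+\lambda$ in a suitable coordinate $\zeta$. Each other component is a disk containing one root. These disks vary by isotopy over the contractible parameter space $\Delta$, and for $\lambda=\lambda_e$ the first one contains the edge $e$. As $\lambda$ winds once around $0$, the roots $\zeta=\pm\sqrt{-\lambda}$ make a half-turn in the same direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Thomo}]
Let $B$ be a T-homogeneous word, and mark one occurrence of each edge in it. Take $p$ as in Lemma~\ref{lem:tree}. For $t\in[0,\pi]$, let $g_t$ be the lift at $p$ of the inner loops that correspond to the marked letters, taken in order. We parametrise these loops smoothly, with weakly monotone arguments and with a pause before and after each. Since $g_0=g_\pi=p=p^*$, the rule $g_{t+\pi}=g_t^*$ extends this path to a smooth odd loop. On $[\pi,2\pi]$ its braid is a word $B'$ in the half-twists along the edges of $T^*$, in which each of these edges occurs exactly once.

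The critical values of $g_t$ are
\[
\lambda_e(t)=h_e(t)\,\rme^{\rmi\varepsilon_e\vartheta_e(t)}\lambda_e\quad\text{and}\quad-\lambda_e(t+\pi),
\]
where $e$ runs through the edges of $T$. Here $h_e>0$ is $2\pi$-periodic, $\vartheta_e'\geq0$ and $\vartheta_e(t+2\pi)=\vartheta_e(t)+2\pi$. Replace each $\vartheta_e(t)$ by $(1-\nu)\vartheta_e(t)+\nu t$ for a small $\nu>0$. This is a small homotopy through odd loops, so it lifts to a homotopy from $g_t$ to an odd P-fibered loop. In the new loop, $(\arg\lambda_e)'$ has sign $\varepsilon_e$, and all critical values are still free during the former pauses.

We may therefore insert, during the pauses in $(0,\pi)$, an inner loop for each unmarked letter of $B$ at its place in the word. By Lemma~\ref{lem:tree}(3), the resulting braid on $2n-1$ strands is conjugate to $BB'$. Theorem~\ref{thm:main} realises its closure by a semiholomorphic polynomial of degree $2n-1$ in $u$.

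Finally, consider a leaf of $T^*$ other than $o$. Its edge occurs exactly once in $BB'$, and all other letters are supported in a disk that misses this leaf. Deleting the leaf and its letter is thus a Markov destabilisation. After $n-1$ such steps only $B$ remains, so $BB'$ and $B$ have the same closure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Homogeneous braids are the T-homogeneous braids for which $T$ is a path. For $B=\delta P$ we use two known results. By Banfield \cite{banfield}, the closure of $\delta P$ bounds a Hopf-plumbed basket, that is, a surface obtained by plumbing Hopf bands to a disk along arcs in that disk. By Rudolph \cite[Main Theorem]{rudolph}, the boundary of every such basket is the closure of a T-homogeneous braid; see also \cite{bodetruol}. In both cases Theorem~\ref{thm:Thomo} applies.
\end{proof}

\end{document}
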